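\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{facts}{Fact}
\newtheorem{ques}{Question}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{notn}[subsubsection]{Notation}
\newtheorem{constr}[subsubsection]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\lev}{\operatorname{lev}}
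\newcommand{\pb}{\operatorname{par}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\done}[1]{\par\hfill$\square$[#1]\par\medskip}

\begin{document}

\title[Second adjointness for groups acting on trees]{Second adjointness and finiteness of Hecke algebras for groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a totally disconnected group acting properly on a locally finite tree and $2$-transitively on its ends. We prove that Bernstein's second adjointness holds for the smooth representations of $G$, and that every Hecke algebra of $G$ is finite over its center. We assume neither an algebraic structure nor an independence property. Both results hold with integral coefficients. If $G$ is locally pro-$p$, for instance a complete Kac--Moody group of rank two over a finite field of characteristic $p$, they hold over every $\Z[1/p]$-algebra.
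\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation: two theorems on $p$-adic groups}
For the moment, let $G$ be a reductive group over a non-archimedean local field of residue characteristic $p$, and let $P,P^-$ be opposite parabolic subgroups. The following results are due to Bernstein for complex coefficients (see \cite{Be}, \cite{BK}), and to Dat, Helm, Kurinczuk and Moss \cite{DHKM} in general.

\begin{facts}\label{f1}
Over any $\Z[1/p]$-algebra, parabolic induction from $P^-$ is left adjoint to the Jacquet functor of $P$, up to a modulus character.
\end{facts}

\begin{facts}\label{f2}
Over any noetherian $\Z_\ell$-algebra with $\ell\ne p$, the Hecke algebra of every compact open subgroup is finite over its center.
\end{facts}

In rank one, $G$ acts on a tree, and $P,P^-$ are the stabilizers of two ends. Many non-algebraic groups also act $2$-transitively on the ends of a tree. Examples are the full automorphism group, the Burger--Mozes groups with $2$-transitive local action \cite{BM}, Radu's groups \cite{Ra}, and the complete Kac--Moody groups of rank two and infinite type \cite{RR}. The unipotent radical has a substitute in such a group, namely the closure $U$ of the contraction group of a hyperbolic element.

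\begin{ques}\label{q1}
Do Facts \ref{f1} and \ref{f2} hold for every group that acts properly on a locally finite tree and $2$-transitively on its ends?
\end{ques}

The representation theory of these groups has mostly been developed for unitary representations, under Tits' independence property or a variant of it; see \cite{Ol}, \cite{FN}, \cite{Am} and \cite{Se}. The difficulties that arise without this property are discussed in \cite{Ci}. Types for cuspidal representations over general fields are studied in \cite{JW}.

The proofs of the two facts do not carry over. Bernstein's proof uses arbitrarily small open subgroups with an Iwahori factorization. In our setting $U\cap U^-$ can be infinite, and then small open subgroups contain no horocyclic subgroup $U\cap G_x$. Dat's integral proof for minimal parabolics \cite{D2} uses smooth group schemes, and \cite{DHKM} uses the work of Fargues and Scholze.

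\subsection{Main theorems}
From now on, $T$ is a locally finite tree whose vertices have degree at least $3$, and $G$ is a second countable, totally disconnected, locally compact group. We assume that $G$ acts on $T$ with compact open vertex stabilizers, and that it acts $2$-transitively on $\partial T$.

The coefficient ring $\Lambda$ is required to be \emph{suitable} (Definition \ref{def-suitable}). This holds in each of the following cases:
\begin{itemize}
\item $G$ has an open pro-$p$ subgroup and $p\in\Lambda^\times$;
\item $G\subset\Aut(T)$, all degrees are at most $D$, and $(D-1)!\in\Lambda^\times$;
\item $\Lambda$ is a $\mathbb Q$-algebra.
\end{itemize}

\subsubsection{Second adjointness}
Let $P,P^-$ be the stabilizers of two ends, with radicals $U,U^-$. The quotients $P/U$ and $P^-/U^-$ are canonically the same group $L$. Let $i_{P^-}$ be parabolic induction, normalized as in Construction \ref{c-ind}. The first half of Question \ref{q1} is answered by the following result (see Corollary \ref{cor-adj}).

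\begin{mainthm}\label{A}
For all smooth representations $\sigma$ of $L$ and $V$ of $G$ over $\Lambda$, there is a natural isomorphism
\[ \Hom_G(i_{P^-}\sigma,V)\simeq \Hom_L(\sigma,V_U). \]
\end{mainthm}

The isomorphism is explicit. It comes from a long intertwining map, which sends the $U^-$-invariants of a completion of $V$ to the $U$-coinvariants of $V$. Each edge between the two ends determines a canonical lift of $V_U$ to $V$. The inverse of the long intertwining map is the limit of these lifts as the edge moves to the end fixed by $P^-$ (Theorem \ref{thm-inv}).

\subsubsection{Finiteness}
Write $\cH_\Lambda(G,K)=\End_G(\Lambda[G/K])^{\mathrm{op}}$. The second half of Question \ref{q1} is answered by the following result (see Theorem \ref{thm-finite}).

\begin{mainthm}\label{B}
For every compact open subgroup $K\subset G$, the algebra $\cH_\Lambda(G,K)$ has a central element $\zeta$ such that it is a finitely generated $\Lambda[\zeta]$-module.
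\end{mainthm}

We do not assume that the pro-order of $K$, or of a vertex stabilizer, is invertible in $\Lambda$. So Theorem \ref{B} covers the characteristics in which cuspidal representations occur as subquotients of induced ones.

\subsection{Methods and scope}

\subsubsection{Methods}
The formulation of second adjointness by means of a completion is Bernstein's \cite{Be}. The idempotents of \S\ref{ss-idem} were introduced by Dat \cite{D2} for $p$-adic groups, and their normalizing factor was computed by Crisp, Meir and Onn \cite{CMO}. We extend both results to the case $U\cap U^-\neq1$.

The plan of deducing second adjointness from an identity in a vertex stabilizer is also Dat's. For finite reductive groups the identity is due to Howlett and Lehrer \cite{HL}. We derive it from the action on the tree alone (Proposition \ref{prop-key}).

In \cite{DHKM}, finiteness is used to prove second adjointness. We argue in the opposite direction. The extra step is an irreducibility statement over valued fields, in the spirit of \cite{D1}. We obtain it by writing a translation as a product of two reflections and taking determinants.

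\subsubsection{Scope}
For algebraic groups of rank one, we recover results of \cite{D2} and \cite{DHKM}. We claim nothing in higher rank, where the analogue of Proposition \ref{prop-key} fails for general parabolics \cite{CMO}. We also do not prove that subrepresentations of finitely generated representations are finitely generated.

The transitivity assumption in Theorem \ref{B} is necessary in the following sense. A group whose complex Hecke algebras are finite over their centers is of type I. By \cite{CKM}, a closed non-amenable subgroup of $\Aut(T)$ that acts minimally and is of type I is $2$-transitive on $\partial T$.

\subsection{Organization of this paper}
The precise statements are in \S\ref{s1}. The group theory and the idempotents that we need are in \S\ref{s2}. Theorem \ref{A} is proved in \S\ref{s3}, and Theorem \ref{B} in \S\ref{s4}.

\subsection{Notations and conventions}

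\begin{notn}(Distributions)
Coefficient rings are commutative. For a closed subgroup $H\subset G$, let $\D(H)$ be the convolution algebra of compactly supported $\Lambda$-valued distributions on $H$. It acts on every smooth $H$-module. Put $\D=\D(G)$, and let $\cH\subset\D$ be the ideal of distributions that are bi-invariant under some open subgroup.

A compact subgroup $C$ is \emph{invertible} if every prime dividing its pro-order is a unit in $\Lambda$. In this case $e_C\in\D$ denotes its normalized Haar measure.
\end{notn}

\begin{notn}(Coinvariants)
We write $V_H$ for the $H$-coinvariants of $V$. If $H$ is an increasing union of invertible compact groups $H_i$, then $V\mapsto V_H$ is exact on smooth modules, and $\ker(V\to V_H)=\bigcup_i\ker(e_{H_i})$.
\end{notn}

\section{Statements of the results}\label{s1}

\subsection{Subgroups and coefficients}

\begin{notn}
Fix a line $(x_i)_{i\in\Z}$ in $T$, with end $\xi$ at $+\infty$ and end $\eta$ at $-\infty$. Put
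\[ P=G_\xi,\qquad P^-=G_\eta,\qquad M=P\cap P^-. \]
Let $M_0$ be the pointwise stabilizer of the line, and $\widetilde M$ its setwise stabilizer. By Lemma \ref{lem-line}, $M=M_0\rtimes\langle a\rangle$, where $ax_i=x_{i+d}$ and $d\in\{1,2\}$. Define
\[
U=\overline{\{g: a^{-n}ga^n\to1\}},\qquad
U^-=\overline{\{g: a^{n}ga^{-n}\to1\}}\qquad(n\to+\infty),
\]
and put $U_i=U\cap G_{x_i}$ and $U_i^-=U^-\cap G_{x_i}$.
\end{notn}

The groups $U_i$ increase with $i$, and the groups $U_i^-$ decrease. By Corollary \ref{cor-nub}, $U\cap M$ and $U^-\cap M$ are the same compact group $N$, and
\[ L:=M/N\simeq P/U\simeq P^-/U^-. \]
For algebraic groups $N$ is trivial. For $G=\Aut(T)$ we have $N=M_0$.

\begin{defn}\label{def-suitable}
Let $Q_j$ be the closed subgroup generated by $U_{j-1}$ and $U_j^-$. It fixes the edge $[x_{j-1},x_j]$, so it is compact. The ring $\Lambda$ is \emph{suitable} if $Q_1$ and at least one compact open subgroup of $G$ are invertible.
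\end{defn}

The next statement is proved in \S\ref{ss-iwahori}.

\begin{prop}\label{prop-suitable}
(1) If $G$ has an open pro-$p$ subgroup, then every $\Z[1/p]$-algebra is suitable.

(2) If $G\subset\Aut(T)$ and all degrees are at most $D$, then every $\Z[1/(D-1)!]$-algebra is suitable.
\end{prop}

From now on $\Lambda$ is suitable. The $Q_j$ are all conjugate, by Corollary \ref{cor-nub}(2). So we have idempotents
\[ u_i=e_{U_i},\qquad v_i=e_{U_i^-}. \]
They commute with $\D(M_0)$ and absorb $e_N$. Fix an invertible compact open subgroup. Let $\Lambda_0\subset\mathbb Q$ be obtained from $\Z$ by inverting the primes that divide its pro-order or that of $Q_1$. Then $\Lambda_0$ is suitable and $\Lambda$ is a $\Lambda_0$-algebra.

\subsection{The long intertwining map and its inverse}

The following theorem, proved in \S\ref{ss-lift}, provides the canonical lifts. It needs no admissibility assumption.

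\begin{thm}\label{thm-lift}
Let $V$ be a smooth $G$-module, and put $E_j(V)=u_{j-1}v_jV$. For every $j\in\Z$, the projection $E_j(V)\to V_U$ is an isomorphism.
\end{thm}

We write $\iota:V_U\to E_1(V)\subset V$ for the inverse when $j=1$.

\begin{constr}
Let $\widehat V=\Hom_G(\cH,V)$. Right multiplication on $\cH$ makes it a left $\D$-module. It contains $V$, and $\cH\widehat V=V$. We say that $y_n\to y$ in $\widehat V$ if, for each $h\in\cH$, we have $hy_n=hy$ for large $n$.

Let $\Inv(V)\subset\widehat V$ consist of the vectors that are fixed by $U^-$ and by some open subgroup of $M$. This is a smooth $L$-module. For $y\in\Inv(V)$, the vector $u_jy$ lies in $V$ by Lemma \ref{lem-smooth}, and its class in $V_U$ does not depend on $j$. We obtain an $L$-equivariant map
\[ \Upsilon:\Inv(V)\to V_U,\qquad y\mapsto[u_jy]. \]
\end{constr}

The following theorem is proved in \S\ref{ss-inv}.

\begin{thm}\label{thm-inv}
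The map $\Upsilon$ is an isomorphism, and
\[ \Upsilon^{-1}(x)=\lim_{n\to+\infty}a^{-n}\iota(a^nx). \]
\end{thm}

\begin{constr}\label{c-ind}
For a smooth $L$-module $\sigma$, put $i_{P^-}\sigma=\cH\otimes_{\Lambda[P^-]}\sigma$. Integration along $P^-$ identifies it with the usual smooth induction of $\sigma\otimes\delta$ from $P^-$ to $G$ (see \cite[Chapter I]{Vi}). Here $\delta:L\to\Lambda_0^\times$ is the modulus character for which $i_{P^-}\Lambda$ is the space of smooth measures on $\partial T$. It is trivial on $M_0$.
\end{constr}

\begin{cor}\label{cor-adj}
(1) The functor $i_{P^-}$ is left adjoint to $V\mapsto V_U$. In particular, it preserves projective objects.

(2) For every smooth $V$ we have $(V^\vee)_U\simeq (V_{U^-})^\vee$, where $\vee$ denotes the smooth $\Lambda$-linear dual.
\end{cor}

\pf By the tensor-Hom adjunction,
\[ \Hom_G(i_{P^-}\sigma,V)=\Hom_{P^-}(\sigma,\widehat V)=\Hom_L(\sigma,\Inv(V)). \]
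The completion of $V^\vee$ is $\Hom_\Lambda(V,\Lambda)$, so $\Inv(V^\vee)=(V_{U^-})^\vee$. Both claims now follow from Theorem \ref{thm-inv}.
\done{Corollary \ref{cor-adj}}

\subsection{Hecke algebras}

The following uniform form of Jacquet's lemma is proved in \S\ref{ss-far}.

\begin{prop}\label{prop-stab}
Let $K$ be an invertible compact open subgroup. There is an integer $n_0$, depending only on $G$, $a$ and $K$, with the following property. If $V$ is smooth and $y\in V^K$ has zero image in $V_U$, then $e_Ka^{-n}y=0$ for all $n\ge n_0$.
\end{prop}

The next theorem is proved in \S\ref{ss-finite}.

\begin{thm}\label{thm-finite}
For every compact open subgroup $K$, there is a central element $\zeta\in\cH_{\Lambda_0}(G,K)$ such that $\cH_{\Lambda_0}(G,K)$ is a finitely generated $\Lambda_0[\zeta]$-module.
\end{thm}

Since $\cH_\Lambda(G,K)=\cH_{\Lambda_0}(G,K)\otimes\Lambda$, this implies Theorem \ref{B}.

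\begin{cor}\label{cor-noeth}
(1) If $\Lambda$ is noetherian, then $\cH_\Lambda(G,K)$ is left and right noetherian, and its center is a finitely generated $\Lambda$-algebra.

(2) For each $K$ there is a constant $c_K$ with the following property. For every algebraically closed field $k$ over $\Lambda_0$, of any characteristic, and every irreducible smooth $k$-representation $V$, we have $\dim V^K\le c_K$.
\end{cor}

\pf Part (1) holds because $\Lambda[\zeta]$ is noetherian. In (2) we may shrink $K$ so that it is invertible over $\Lambda_0$. Then $V^K$ is zero or a simple module over a finite $k[\zeta]$-algebra. Hence it is finite dimensional, and $\zeta$ acts by a scalar. By Burnside's theorem, $(\dim V^K)^2$ is at most the number of module generators in Theorem \ref{thm-finite}.
\done{Corollary \ref{cor-noeth}}

\section{Preparations}\label{s2}

\subsection{The line}
The image of $G$ in $\Aut(T)$ is closed. By \cite[Lemma 3.1.1]{BM}, $2$-transitivity on $\partial T$ implies that each vertex stabilizer $G_x$ is transitive on $\partial T$. So $G_x$ is also transitive on each sphere around $x$.

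\begin{lem}\label{lem-line}
(1) The group $M$ acts on the line through the translations by $d\Z$, where $d\in\{1,2\}$. We have $x_k\in Gx_0$ if and only if $d\mid k$.

(2) For each $j$ there is $s_j\in\widetilde M$ with $s_jx_i=x_{2j-i}$ for all $i$.

(3) We have $G=G_{x_0}P^-=\bigcup_{n\ge0}G_{x_0}a^{-n}G_{x_0}$.
\end{lem}

\pf Suppose that $x_k\in Gx_0$ with $k>0$. As $G_{x_k}$ is transitive on $\partial T$, some element of $P$ takes $x_0$ to $x_k$. It is hyperbolic, with translation length $k$ and attracting end $\xi$. As $P$ is transitive on $\partial T\smallsetminus\{\xi\}$, a conjugate of this element under $P$ lies in $M$. Since $x_2\in G_{x_1}x_0$ and $x_{-k}\in G_{x_0}x_k$, this proves (1).

An element exchanging $\xi$ and $\eta$ acts by $x_i\mapsto x_{k-i}$, and $d\mid k$ by (1). Composing it with elements of $M$ gives (2). Part (3) follows from (1) and the transitivity properties of $G_{x_0}$.
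\done{Lemma \ref{lem-line}}

\subsection{Contraction groups}
For an automorphism $\alpha$ of $G$, let $\con(\alpha)$ be the set of $g$ with $\alpha^n(g)\to1$. Let $\pb(\alpha)$ be the set of $g$ for which $\{\alpha^n(g):n\ge0\}$ is relatively compact. Put $\lev(\alpha)=\pb(\alpha)\cap\pb(\alpha^{-1})$. We use the following results of Baumgartner and Willis \cite[\S3]{BW}; see also \cite{Wi}.

\begin{fact}\label{fact-bw}
(1) The group $\con(\alpha)$ is normal in $\pb(\alpha)$, and $\pb(\alpha)=\lev(\alpha)\con(\alpha)$.

(2) The groups $\con(\alpha)\cap\lev(\alpha)$ and $\con(\alpha^{-1})\cap\lev(\alpha)$ have the same closure $N$, called the \emph{nub} of $\alpha$. It is compact, and $\overline{\con(\alpha)}=\con(\alpha)N$.

(3) The nub is the intersection of the compact open subgroups $W$ that are tidy for $\alpha$. For each such $W$, the group $W\cap\lev(\alpha)$ is $\alpha$-stable.
\end{fact}

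We apply this to $\alpha(g)=a^{-1}ga$. The action on $T$ is proper, so $g\in\pb(\alpha)$ if and only if the distance from $x_{dn}$ to $gx_{dn}$ is bounded for $n\ge0$. Hence $\pb(\alpha)=P$, $\pb(\alpha^{-1})=P^-$ and $\lev(\alpha)=M$.

\begin{cor}\label{cor-nub}
(1) The group $U$ is normal in $P$, and we have $P=MU$ and $U\cap M=N$. The same holds for $U^-\subset P^-$.

(2) Conjugation by $s_j$ exchanges $U_i$ and $U^-_{2j-i}$.

(3) We have $U=\bigcup_i U_i$, $U^-=\bigcup_iU_i^-$ and $N=\bigcap_iU_i=\bigcap_iU_i^-$.

(4) Every open subgroup of $M_0$ containing $N$ contains an open subgroup that contains $N$ and is normal in $\widetilde M$.

(5) If $N'\subset N$ is an open subgroup, then $N=N'\cdot a^{-n}N'a^n$ for all large $n$.
\end{cor}

\pf Part (1) follows from Fact \ref{fact-bw}(1) and (2). Part (2) holds because $(s_jas_j^{-1})^n\in a^{-n}M_0$ and $M_0$ is compact. The elements of $P$ that fix $x_i$ for large $i$ form a closed subgroup, which contains $\con(\alpha)$. Together with (1), this gives (3).

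For (4), Fact \ref{fact-bw}(3) and compactness give a subgroup of the given one that is open, contains $N$ and is normalized by $a$. Its normalizer has finite index in $\widetilde M$. Take the intersection of its conjugates.

For (5), use Fact \ref{fact-bw}(2) to choose representatives of $N'\backslash N$ in $\con(\alpha^{-1})$. They all lie in $a^{-n}N'a^n$ when $n$ is large.
\done{Corollary \ref{cor-nub}}

\begin{defn}
An open subgroup $K_M\subset M_0$ is \emph{good} if it contains $N$, is normal in $\widetilde M$, and is invertible over $\Lambda_0$.
\end{defn}

The group $N\subset Q_1$ is invertible, and so is $(K\cap M_0)N$ for every small open normal subgroup $K$ of $G_{x_0}$. So the good subgroups form a basis of neighborhoods of $N$ in $M_0$.

\subsection{Iwahori decompositions}\label{ss-iwahori}

\begin{lem}\label{lem-iwahori}
(1) If the line from an end $\omega\ne\xi$ to $\xi$ passes through $x_i$, then $\omega\in U_i\eta$. The same holds with $(\xi,\eta,U)$ replaced by $(\eta,\xi,U^-)$.

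(2) We have $P\cap G_{x_i}=M_0U_i$ and $P^-\cap G_{x_i}=M_0U_i^-$.

(3) The group $I_j=G_{x_{j-1}}\cap G_{x_j}$ equals $U_{j-1}M_0U_j^-$.
\end{lem}

\pf Since $P=UM$, there is $u\in U$ with $u\eta=\omega$. It fixes $x_k$ for large $k$, and maps the line $(\eta,\xi)$ to the line $(\omega,\xi)$. So it fixes $x_i$. This proves (1). For (2), apply (1) to $\omega=g\eta$ with $g\in P\cap G_{x_i}$, and argue symmetrically for $P^-$.

For $g\in I_j$, the line $(g\eta,\xi)$ passes through $x_{j-1}$. Hence $g\in U_{j-1}(P^-\cap G_{x_j})$, which proves (3).
\done{Lemma \ref{lem-iwahori}}

\begin{constr}
The factorization in (3) is not unique when $N\ne1$. However, $P\cap U^-=N$. So for all $i,j$ there is a well-defined continuous map
\[ \mu:U_iM_0U_j^-\to M_0/N,\qquad umu^-\mapsto mN. \]
We identify distributions on $M_0/N$ with $e_N\D(M_0)$. For every distribution $h$ supported on $U_iM_0U_j^-$, we have
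\begin{equation}\label{eq-mu}
u_i\,h\,v_j=\mu_*(h)\,u_iv_j.
\end{equation}
This is clear for point masses. The general case follows by pairing with a locally constant function.
\end{constr}

\begin{lem}\label{lem-smooth}
If $K_M$ is good, then $u_{j-1}v_je_{K_M}\in\cH$.
\end{lem}

\pf We may work over $\Lambda_0\subset\mathbb R$. The group $I_j$ is a homogeneous space for $U_{j-1}M_0\times U_j^-$. So its Haar measure is the image of the product measure on $U_{j-1}\times M_0\times U_j^-$. Thus our distribution is a multiple of the restriction of Haar measure to the compact open set $\mu^{-1}(K_M/N)\subset I_j$.
\done{Lemma \ref{lem-smooth}}

\subsubsection{Proof of Proposition \ref{prop-suitable}}
In case (2), the open group $I_1\supset Q_1$ embeds in an iterated wreath product of symmetric groups of degree at most $D-1$.

In case (1), the elements of $\con(\alpha)\cap U_0$ are dense in $U_0$, and each is conjugate into an open pro-$p$ subgroup. So $U_0$ is pro-$p$, and likewise $U_1^-$. Choose a Sylow pro-$p$ subgroup $S$ of $I_1$ containing $U_0$, and $g\in I_1$ with $U_1^-\subset g^{-1}Sg$. Write $g=g_1g_2$ with $g_1\in U_0M_0$ and $g_2\in U_1^-$. Then $g_1^{-1}Sg_1$ contains both $U_0$ and $U_1^-$. So $Q_1$ is pro-$p$.
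\done{Proposition \ref{prop-suitable}}

\subsection{The idempotent of an edge}\label{ss-idem}

\begin{prop}\label{prop-z}
The element $z_j=\mu_*(v_ju_{j-1})$ is a central unit of $e_N\D(M_0)$, and $z_j^{-1}u_{j-1}v_j$ is an idempotent.
\end{prop}

\pf It suffices to work over $\Lambda_0$. Write $z=z_j$, $u=u_{j-1}$, $v=v_j$ and $Q=Q_j$. The element $z$ is invariant under conjugation by $M_0$, hence central. By \eqref{eq-mu}, we have $uvuv=zuv$. It remains to show that $z$ is a unit.

Put $M_Q=M_0\cap Q$. By Lemma \ref{lem-iwahori}(3), $Q=U_{j-1}M_QU_j^-$, so $z$ is supported on $M_Q/N$. We claim that $z$ acts on each irreducible smooth complex representation $\rho$ of $M_Q/N$ by a scalar in $\Lambda_0^\times$. Granting this, multiplication by $z$ on $\Lambda_0[\Gamma]$ has unit determinant for each finite quotient $\Gamma$ of $M_Q/N$. So $z$ is a unit in the inverse limit.

Induce $\rho$ from $M_QU_{j-1}$ to $Q$. Since $U_j^-\cap M_QU_{j-1}=N$, the $U_j^-$-invariants of the induced representation are isomorphic to $\rho$. So it has an irreducible summand $\tau$ with $v\tau\simeq\rho$. By Frobenius reciprocity, $u\tau\ne0$. The $U_{j-1}$-translates of $v\tau$ span $\tau$, so $u:v\tau\to u\tau$ is surjective. Hence it is an isomorphism.

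Make $\tau$ unitary. By Schur's lemma, this isomorphism multiplies squared norms by a constant $c>0$. Then $uv$ acts on $u\tau$ by $c$, and so does $z$. Choose unit vectors $y\in v\tau$ and $y'\in u\tau$. As in Lemma \ref{lem-smooth}, the Haar measure of $Q$ is the image of the product measure. Schur orthogonality for $Q$ and for $M_Q$ gives
\[
\frac1{\dim\tau}=\int_Q|\langle gy,y'\rangle|^2\,dg
=\int_{M_Q}|\langle muy,y'\rangle|^2\,dm=\frac{c}{\dim\rho}.
\]
Both dimensions divide the pro-order of $Q$. So $c\in\Lambda_0^\times$.
\done{Proposition \ref{prop-z}}

\begin{notn}\label{n-e}
Put $\varepsilon=z_1^{-1}u_0v_1$, so that $E_1(V)=\varepsilon V$. When a good subgroup $K_M$ is fixed, put $e=\varepsilon e_{K_M}$. By Lemma \ref{lem-smooth}, this is an idempotent of $\cH$.
\end{notn}

\section{Proofs - I}\label{s3}

\subsection{Crossing a vertex}

\begin{prop}\label{prop-key}
For every $j$ we have
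\[ u_{j-1}v_j\in\D(G_{x_j})\,u_jv_j,\qquad u_jv_{j+1}\in u_jv_j\,\D(G_{x_j}). \]
\end{prop}

\pf Renumber the line so that $j=0$. Put $s=s_0$ and $q=[U_0:U_{-1}]\in\Lambda^\times$. Write
\[ u_0=q^{-1}u_{-1}+h, \]
where $h$ is supported on $U_0\smallsetminus U_{-1}$.

Let $g\in U_0\smallsetminus U_{-1}$. It fixes $x_0$ and moves $x_{-1}$, so the line from $g\eta$ to $\eta$ passes through $x_0$. By Lemma \ref{lem-iwahori}(1), there is $u^-\in U_0^-$ with $g\eta=u^-\xi=u^-s\eta$. By Lemma \ref{lem-iwahori}(2),
\[ g\in U_0^-sM_0U_0^-=sU_0M_0U_0^-. \]
Hence $\gamma=\mu_*(s^{-1}h)$ is defined. Since $v_0s=su_0$, formula \eqref{eq-mu} gives $v_0hv_0=s\gamma u_0v_0$. Therefore
\[ v_0u_{-1}v_0=q\,(v_0-s\gamma)\,u_0v_0. \]
Multiply on the left by $z_0^{-1}u_{-1}$. By Proposition \ref{prop-z}, we obtain
\[ u_{-1}v_0=q\,z_0^{-1}u_{-1}(v_0-s\gamma)\,u_0v_0. \]
This is the first claim.

The anti-automorphism $g\mapsto sg^{-1}s^{-1}$ fixes $u_0v_0$ and sends $u_{-1}v_0$ to $u_0v_1$. So it turns the first claim into the second.
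\done{Proposition \ref{prop-key}}

\subsection{Proof of Theorem \ref{thm-lift}}\label{ss-lift}
We first show that
\begin{equation}\label{eq-step}
u_j:E_j(V)\to E_{j+1}(V)
\end{equation}
is a well-defined bijection. We have $u_ju_{j-1}=u_j$ and $v_j=v_{j+1}v_j$. So
\[ u_jE_j(V)=u_jv_jV\subset u_jv_{j+1}V=E_{j+1}(V). \]
The second claim of Proposition \ref{prop-key} gives the opposite inclusion. The first claim shows that $u_jv_jy=0$ implies $u_{j-1}v_jy=0$, which is injectivity.

It follows that $u_k$ is injective on $E_j(V)$ for every $k\ge j$. Hence $E_j(V)\to V_U$ is injective. Its image does not depend on $j$, because \eqref{eq-step} preserves classes in $V_U$.

Let $y\in V$. The stabilizer of $e_Ny$ is open and contains $N$. By Corollary \ref{cor-nub}(3) and compactness, it contains $U_j^-$ for large $j$. Then $u_{j-1}e_Ny$ lies in $E_j(V)$ and has the same class as $y$. This proves surjectivity.
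\done{Theorem \ref{thm-lift}}

\begin{rem}\label{rem-right}
The anti-automorphism $g\mapsto s_0g^{-1}s_0^{-1}$ gives a version for right modules. For a smooth right module $W$, the projection $Wu_{j-1}v_j\to W_{U^-}$ is an isomorphism. In particular, $\cH\varepsilon\to\cH_{U^-}$ is an isomorphism of $(G,M_0)$-bimodules, where the coinvariants are taken on the right.
\end{rem}

\subsection{Proof of Theorem \ref{thm-inv}}\label{ss-inv}
Let $K_M$ be good. By Remark \ref{rem-right},
\begin{equation}\label{eq-rep}
\Inv(V)^{K_M}=\Hom_G(\cH_{U^-}e_{K_M},V)\simeq\Hom_G(\cH e,V)=eV.
\end{equation}
This isomorphism sends $y$ to $ey=z_1^{-1}u_0y$. Taking the union over $K_M$, we see that $y\mapsto u_0y$ is a bijection $\Inv(V)\to E_1(V)$. By Theorem \ref{thm-lift}, $\Upsilon$ is an isomorphism, and $\iota(\Upsilon y)=u_0y$.

Let $x=\Upsilon y$. Since $\Upsilon$ is equivariant,
\[ a^{-n}\iota(a^nx)=a^{-n}u_0a^ny=u_{-dn}y. \]
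For $h\in\cH$, the right stabilizer of $he_N$ is open and contains $N$. So $hu_{-dn}=he_N$ for large $n$. As $e_Ny=y$, we conclude that $u_{-dn}y\to y$.
\done{Theorem \ref{thm-inv}}

\section{Proofs - II}\label{s4}

In this section $\cH$ and $\D$ have coefficients in $\Lambda_0$. Until \S\ref{sss-general}, $K$ is an invertible open normal subgroup of $G_{x_0}$. Choose a good subgroup $K_M\subset(K\cap M_0)N$, and let $e$ be as in Notation \ref{n-e}. Put
\[ H=e_K\cH e_K\simeq\cH_{\Lambda_0}(G,K),\qquad J=e_K\cH e\cH e_K,\qquad A=e\cH e. \]
We show that $H/J$ is finite over $\Lambda_0$ (\S\ref{ss-far}), and we construct a central element $Z$ of $A$ (\S\ref{ss-center}). We then show that some monic polynomial in $Z$ comes from an element of $J$ (\S\ref{ss-irr} and \S\ref{ss-finite}).

\subsection{Distant double cosets}\label{ss-far}
Put $R=\Lambda_0[M/K_M]$. Consider the $(G,R)$-bimodule
\[ \X=\cH_{U^-}e_{K_M}\simeq\cH e, \]
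and put $Y=e_K\X$.

\begin{lem}\label{lem-Y}
The right $R$-module $Y$ is finitely generated, and $e_K\cH\varepsilon=e_K\cH e$.
\end{lem}

\pf Since $G=G_{x_0}P^-$, the right $M$-module $e_K\cH_{U^-}$ is generated by the classes of $ke_K$ for $k\in G_{x_0}/K$. These classes are fixed by $K\cap M_0$ and by $N$. So the normal subgroup $K_M$ acts trivially on $e_K\cH_{U^-}$. Now use Remark \ref{rem-right}.
\done{Lemma \ref{lem-Y}}

\begin{lem}\label{lem-far}
There is an odd integer $r$ with $U_r^-\subset KN$ such that, for all large $n$,
\begin{equation}\label{eq-far}
e_Ka^{-n}e_K=e_Ka^{-n}u_{dn-r}\cdot u_{r-1}v_r\cdot e_K.
\end{equation}
Moreover, $H/J$ is a finitely generated $\Lambda_0$-module.
\end{lem}

\pf Apply Corollary \ref{cor-nub}(5) to $N'=K\cap N$. For large $n$ it gives $e_{N'}a^{-n}e_{N'}=e_Na^{-n}$. Hence
\[ e_Ka^{-n}e_K=e_{KN}a^{-n}e_{KN}. \]
The open group $KN$ contains $U_{-r}$ and $U_r^-$ for some odd $r$. So $e_{KN}=e_Ku_{-r}=v_re_K$. We also have $u_{-r}a^{-n}=a^{-n}u_{dn-r}$. This gives \eqref{eq-far} as soon as $dn-r\ge r-1$.

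As $r$ is odd, $u_{r-1}v_r$ is conjugate to $u_0v_1$ by a power of $a$. By Lemma \ref{lem-Y}, $e_Ka^{-n}e_K\in J$ for large $n$. By Lemma \ref{lem-line}(3), $H$ is spanned by the elements $ke_Ka^{-n}e_Kk'$ with $k,k'\in G_{x_0}/K$ and $n\ge0$. All but finitely many of them lie in $J$.
\done{Lemma \ref{lem-far}}

\subsubsection{Proof of Proposition \ref{prop-stab}}
It suffices to treat a smaller open subgroup, so we may take $K$ as above. Let $y\in V^K$ have zero image in $V_U$. Then $v_ry=e_Ny$, so $u_{r-1}v_ry\in E_r(V)$ also has zero image. It vanishes by Theorem \ref{thm-lift}. Now apply \eqref{eq-far}.
\done{Proposition \ref{prop-stab}}

\subsection{A central element}\label{ss-center}
The right action of $R$ on $\X\simeq\cH e$ defines a ring homomorphism $R\to A$. For a smooth $G$-module $V$, put
\[ W(V)=(V_U)^{K_M}. \]
This functor is exact. By \eqref{eq-rep} and Theorem \ref{thm-inv}, the map $y\mapsto[z_1y]$ is an isomorphism of $R$-modules $eV\to W(V)$.

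The group $M/K_M$ is an extension of $\Z$ by a finite group. So some positive even power $b$ of $a$ is central in $M/K_M$ and satisfies $s_0bs_0^{-1}=b^{-1}$ there. The next statement is the geometric lemma of \cite{BZ} in our setting.

\begin{lem}\label{lem-geom}
There are an $R$-subbimodule $A'\subset A$ and a unit $c\in\Lambda_0^\times$ such that:
\begin{itemize}
\item[(i)] each of $A'$ and $A/A'$ has an element that generates it freely both as a left and as a right $R$-module;
\item[(ii)] $bx=xb$ for $x\in A'$, and $bx=cxb^{-1}$ for $x\in A/A'$.
\end{itemize}
\end{lem}

\pf We have $A=e\X\simeq W(\X)$. So $A$ is obtained from $\cH=C_c^\infty(G)\,dg$ by taking $(U\times U^-)$-coinvariants and then $(K_M\times K_M)$-invariants. Both operations are exact.

By $2$-transitivity, $G$ is the disjoint union of the open set $PP^-$ and the closed set $Ps_0$. This gives an exact sequence
\[ 0\to C_c^\infty(PP^-)\to C_c^\infty(G)\to C_c^\infty(Ps_0)\to0. \]
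Both sets are homogeneous under $P\times P^-$, and their quotients by $U\times U^-$ are $L$ and $Ls_0$. Integration along the orbits identifies the coinvariants of the outer terms with $C_c^\infty(L)$ and $C_c^\infty(Ls_0)$. The group $L\times L$ acts on them by translations, twisted by modulus characters. These characters take values in $\Lambda_0^\times$ and are trivial on compact subgroups.

Let $A'$ be the contribution of the open set. The characteristic functions of $K_M$ and $K_Ms_0$ give the generators in (i). We also obtain $bx=cxb^{-1}$ on $A/A'$ and $bx=c'xb$ on $A'$, for some units $c,c'$. The distribution $z_1e$ is supported in $PP^-$, so $1\in A'$. Hence $c'=1$.
\done{Lemma \ref{lem-geom}}

\begin{cor}\label{cor-Z}
The element $Z=b+cb^{-1}$ is central in $A$.
\end{cor}

\pf Let $\lambda$ and $\varrho$ be left and right multiplication by $b$ on $A$. The commutator with $Z$ is the operator $(\lambda-\varrho)(1-c\lambda^{-1}\varrho^{-1})$. The second factor maps $A$ into $A'$, and the first factor kills $A'$.
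\done{Corollary \ref{cor-Z}}

Put $S=\Lambda_0[Z]\subset R$. Since $b^2-Zb+c=0$, the ring $R$ is finite over $S$. By Lemma \ref{lem-Y}, so is $Y$.

\subsection{Irreducibility over valued fields}\label{ss-irr}
Let $F$ be an algebraically closed field over $\Lambda_0$, of any characteristic.

\begin{lem}\label{lem-det}
Let $V$ be a smooth $F$-representation such that $W(V)$ is finite dimensional. Then $\det(b^{-1}\mid W(V))$ is integral over $\Lambda_0$.
\end{lem}

\pf The element $b$ is a positive power of $t=a^{2/d}$, which translates the line by $2$. So it suffices to treat $t^{-1}$. Identify $W(V)$ with $eV=E_1(V)^{K_M}$ by the projection of Theorem \ref{thm-lift}. We have $t^{-1}E_j(V)=E_{j-2}(V)$. By \eqref{eq-step}, $t^{-1}$ acts on $eV$ as $u_0t^{-1}$.

Consider the distributions
\[ \theta_1=s_1^{-1}v_2u_1,\qquad \theta_0=u_0t^{-1}z_2^{-1}u_1s_1. \]
We have $s_1E_1(V)=v_2u_1V$. Together with \eqref{eq-step}, this shows that both preserve $E_1(V)$. They commute with $e_{K_M}$, so they preserve $eV$. For $y\in eV$, the vector $u_1y\in E_2(V)$ is fixed by the idempotent $z_2^{-1}u_1v_2$. Hence
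\[ \theta_0\theta_1y=u_0t^{-1}u_1y=u_0t^{-1}y. \]

The distribution $\theta_1$ is supported on $G_{x_1}$. The distribution
\[ \theta_0=u_0\cdot(t^{-1}z_2^{-1}u_1t)\cdot(t^{-1}s_1) \]
is supported on $G_{x_0}$, because $t^{-1}s_1$ fixes $x_0$. So $\theta_i$ acts on $eV$ through the ring $e\D(G_{x_i})e$. This ring is a finitely generated $\Lambda_0$-module, since $e\in\cH$ and $G_{x_i}$ is compact. Therefore the eigenvalues of $\theta_0$ and $\theta_1$ are integral over $\Lambda_0$, and so is $\det\theta_0\det\theta_1$.
\done{Lemma \ref{lem-det}}

\begin{prop}\label{prop-irr}
Let $\nu$ be a valuation of $F$ that is non-negative on the image of $\Lambda_0$. Let $\sigma$ be a finite dimensional simple $R\otimes F$-module on which $Z$ acts by a scalar of negative valuation. Then $V=i_{P^-}\sigma$ is irreducible, and $eV\neq0$.
\end{prop}

\pf Let $\beta$ be the scalar by which $b$ acts on $\sigma$. We have $\nu(c)=0$ and $\nu(\beta+c\beta^{-1})<0$, so $\nu(\beta)\ne0$.

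We have $V=\X\otimes_R\sigma$, so $W(V)\simeq A\otimes_R\sigma$. By Lemma \ref{lem-geom}, this $R\otimes F$-module has exactly two composition factors. The element $b$ acts on them by $\beta$ and by $c\beta^{-1}$.

Suppose that $V'\subset V$ is a non-zero proper subrepresentation. As $V$ is generated by $eV$, we have $W(V/V')\ne0$. Evaluation at $1$ is a non-zero $P^-$-equivariant map $V'\to\sigma\otimes\delta$. So $(V'_{U^-})^{K_M}\ne0$, and conjugation by $s_0$ gives $W(V')\ne0$.

Hence $W(V')$ and $W(V/V')$ are the two composition factors. On one of them, $b^{-1}$ acts by a scalar of negative valuation. This contradicts Lemma \ref{lem-det}.
\done{Proposition \ref{prop-irr}}

\subsection{Proof of Theorem \ref{thm-finite}}\label{ss-finite}
Let $B\subset\End_S(Y)$ be the $S$-subalgebra generated by the image of $H$. It is finite over the noetherian ring $S$. Let $\bar J\subset B$ be the image of $J$.

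For $x\in e_K\cH e$, $x'\in e\cH e_K$ and $y\in Y=e_K\cH e$, we have $x'y\in A$. So $xx'yZ=xZx'y$ by Corollary \ref{cor-Z}. Hence $Z\bar J\subset\bar J$, and $\bar J$ is a two-sided ideal of $B$.

\begin{lem}\label{lem-monic}
There is a non-constant monic polynomial $f$ over $\Lambda_0$ with $f(Z)\in\bar J$.
\end{lem}

\pf Suppose not, and let $\mathfrak a=\ker(S\to B/\bar J)$. There are finitely many minimal primes over $\mathfrak a$. For one of them, say $\mathfrak p$, the image of $Z$ in $S/\mathfrak p$ is not integral over $\Lambda_0$. Let $F$ be an algebraic closure of the residue field $\kappa(\mathfrak p)$. Then $F$ has a valuation $\nu$ that is non-negative on $\Lambda_0$ and satisfies $\nu(Z)<0$.

We have $(B/\bar J)_{\mathfrak p}\ne0$. So there is a simple $B_{\mathfrak p}$-module killed by $\bar J$. By Nakayama's lemma it is also killed by $\mathfrak p$. The module $B$ embeds in a finite sum of copies of $Y$, so this simple module is a subquotient of $Y_{\mathfrak p}$. By the Artin--Rees lemma it is a subquotient of some $Y_{\mathfrak p}/\mathfrak p^kY_{\mathfrak p}$, and hence of $Y\otimes_S\kappa(\mathfrak p)$. Thus the $H\otimes F$-module $Y\otimes_SF$ has a composition factor killed by $J$.

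On the other hand, choose a composition series of the left module $R\otimes_SF$. It induces a filtration of $Y\otimes_SF=Y\otimes_R(R\otimes_SF)$. Each step is a quotient of $e_KV$, where $V=i_{P^-}\sigma$ is as in Proposition \ref{prop-irr}. Since $V$ is irreducible, $e_KV$ is zero or simple. In the second case, $eV\ne0$ gives
\[ J\,e_KV=e_K\cH e\cH e_KV=e_K\cH eV=e_KV. \]
So no composition factor is killed by $J$, a contradiction.
\done{Lemma \ref{lem-monic}}

\subsubsection{The normal case}
We first check that $J\to\bar J$ is injective. Its kernel $J_0$ is a two-sided ideal of $H$ with $J_0J=0$. Let $x\in J_0$, and let $x^*\in H$ be its image under $g\mapsto g^{-1}$. Then $(x^*x)^2=0$. The ring $H$ acts faithfully on $L^2(G)$ by left convolution, and $x^*$ is adjoint to $x$. So $x=0$.

By Lemma \ref{lem-monic}, there is $\zeta\in J$ that acts on $Y$ as $f(Z)$. For $h\in H$, the commutator $[\zeta,h]$ lies in $J$ and kills $Y$. So $\zeta$ is central.

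Since $f$ is monic, $B$ is finite over $\Lambda_0[f(Z)]$. Hence its submodule $J\simeq\bar J$ is finite over $\Lambda_0[\zeta]$. By Lemma \ref{lem-far}, so is $H$.

\subsubsection{The general case}\label{sss-general}
Let $K_1$ be any compact open subgroup. Choose an invertible open normal subgroup $K_2$ of $K_1$, and a subgroup $K\subset K_2$ as above. The ring $H_2=e_{K_2}He_{K_2}$ is finite over the central subring generated by $\zeta_2=\zeta e_{K_2}$.

The module $\Lambda_0[G/K_1]$ is the quotient of the projective module $\cH e_{K_2}$ by the submodule
\[ \mathcal K=\sum_{k\in K_1}\cH e_{K_2}(k-1). \]
Let $H_2'\subset H_2$ be the subring of elements whose right action preserves $\mathcal K$. It contains $\zeta_2$, because each $e_{K_2}(k-1)$ lies in $H_2$. By projectivity, $H_2'$ surjects onto $\cH_{\Lambda_0}(G,K_1)$. The ring $\Lambda_0[\zeta_2]$ is noetherian, so $H_2'$ is finite over it. The image of $\zeta_2$ is the required central element.
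\done{Theorem \ref{thm-finite}}

\end{document}
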